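\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Non-relativistic limit of the Navier--Stokes--Fourier--P1 model]
{A short proof of the non-relativistic limit for the Navier--Stokes--Fourier--P1 model of radiation hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

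\begin{abstract}
The Navier--Stokes--Fourier--P1 model couples a viscous, heat-conducting gas to two moments of a radiation field. Jiang, Li and Xie proved that, as the reciprocal $\ep$ of the speed of light tends to zero, its smooth solutions converge to those of a system with an elliptic equation for the radiative flux. We give a short proof of their theorem. The radiation is eliminated by Duhamel's formula, after which the fluid error obeys a linear Gronwall inequality. The same argument allows ill-prepared radiation data and improves the rate for the radiation from $\sqrt\ep$ to $\ep$ outside an initial layer.
\end{abstract}

\keywords{Radiation hydrodynamics, Navier--Stokes--Fourier system, P1 approximation, non-relativistic limit, initial layer}
\subjclass[2020]{35Q30, 35Q35, 35B25}

\maketitle

\section{Introduction and Main Results}\label{S1}

A hot gas exchanges momentum and energy with the photons that it emits and absorbs. Radiation hydrodynamics describes this exchange by coupling the fluid equations to a transfer equation for the radiation intensity \cite{P}. In the gray approximation the opacities do not depend on the frequency. In the P1 approximation the intensity is an affine function $I_0+\bI_1\cdot\omega$ of the direction $\omega$. For a perfect gas with normalized constants, these two approximations lead to the Navier--Stokes--Fourier--P1 model
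\begin{align}
&\p_t\rho+\dv(\rho\bu)=0,\label{a1}\\
&\rho(\p_t\bu+\bu\cdot\nabla\bu)+\nabla(\rho\theta)=\dv\Psi(\bu)+\ep\bI_1,\label{a2}\\
&\rho(\p_t\theta+\bu\cdot\nabla\theta)+\rho\theta\dv\bu=\kappa\Delta\theta+\Psi(\bu):\nabla\bu+I_0-\theta^4,\label{a3}\\
&\ep\p_tI_0+\dv\bI_1=\theta^4-I_0,\label{a4}\\
&\ep\p_t\bI_1+\nabla I_0=-\bI_1.\label{a5}
\end{align}
A derivation is given in \cite{JLX}. The space domain $\Omega$ is $\mathbb R^n$ or $\mathbb T^n$, with $n=2,3$. The functions $\rho,\bu,\theta$ are the density, velocity and temperature, $1/\ep$ is the speed of light, and
\[
\Psi(\bu)=\mu(\nabla\bu+\nabla\bu^\top)+\lambda(\dv\bu)\,\mathbb I_n .
\]
The constants satisfy $\mu>0$, $2\mu+n\lambda>0$ and $\kappa>0$. In particular $\mu+\lambda>0$.

Setting $\ep=0$, writing $\bq$ for $\bI_1$ and eliminating $I_0$ gives the formal non-relativistic limit
\begin{align}
&\p_t\rho+\dv(\rho\bu)=0,\label{b1}\\
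&\rho(\p_t\bu+\bu\cdot\nabla\bu)+\nabla(\rho\theta)=\dv\Psi(\bu),\label{b2}\\
&\rho(\p_t\theta+\bu\cdot\nabla\theta)+\rho\theta\dv\bu=\kappa\Delta\theta+\Psi(\bu):\nabla\bu-\dv\bq,\label{b3}\\
&-\nabla\dv\bq+\bq+\nabla\theta^4=0.\label{b4}
\end{align}

Jiang, Li and Xie \cite{JLX} justified this limit for smooth solutions with well-prepared data. Fan, Li and Nakamura \cite{FLN} studied non-relativistic and low Mach number limits of P1 models, and Xie and Klingenberg \cite{XK} treated ideal radiation magnetohydrodynamics. For non-relativistic limits in other models, see \cite{RY} (a scalar balance law), \cite{DN} (the full transfer equation) and \cite{MY} (one-dimensional moment closures in a different scaling). For fixed $\ep$, global solutions of \eqref{a1}--\eqref{a5} near equilibrium were constructed in \cite{JLN}.

Our aim is a short proof of the main theorem of \cite{JLX}. We group the unknowns as
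\[
V=(\rho,\bu,\theta),\qquad w=(\bu,\theta),\qquad R=(I_0,\bI_1).
\]
Fix constants $\check\rho,\check\theta>0$ and put $\check V=(\check\rho,0,\check\theta)$ and $\check R=(\check\theta^4,0)$. On $\mathbb R^n$ this is the state at infinity, and on $\mathbb T^n$ its choice is immaterial. We write $\|\cdot\|_k$ for the norm of $H^k=H^k(\Omega)$.

Throughout, $s>n/2+1$ is an integer and $(V^0,\bq^0)$ is a given solution of \eqref{b1}--\eqref{b4} on a finite interval $[0,T_0]$ such that
\begin{equation}\label{H}
\begin{gathered}
V^0-\check V\in C([0,T_0];H^{s+1})\cap C^1([0,T_0];H^{s-1}),\qquad \bq^0\in C([0,T_0];L^2),\\
\inf\rho^0>0,\qquad \inf\theta^0>0 .
\end{gathered}
\end{equation}
The limit solutions considered in \cite{JLX} have $H^{s+2}$ regularity, and they satisfy \eqref{H} for every $T_0$ below their maximal time $T_*$. The limiting radiation field is
\begin{equation}\label{R0}
R^0=(I_0^0,\bq^0),\qquad I_0^0:=(\theta^0)^4-\dv\bq^0 .
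\end{equation}
By a \emph{solution} of \eqref{a1}--\eqref{a5} on $[0,T]$ we mean one with $\inf\rho>0$, $\inf\theta>0$ and
\begin{equation}\label{class}
(V-\check V,R-\check R)\in C([0,T];H^s),\qquad \nabla w\in L^2(0,T;H^s).
\end{equation}

\begin{thm}\label{main}
Assume \eqref{H}, and let $L_0>0$. There are $L>0$ and $\ep_0\in(0,1]$ with the following property. If $0<\ep\le\ep_0$ and
\begin{equation}\label{data}
\|V^\ep_{\rm in}-V^0(0)\|_s+\ep\|R^\ep_{\rm in}-R^0(0)\|_s\le L_0\ep,
\end{equation}
then \eqref{a1}--\eqref{a5} has a unique solution $(V^\ep,R^\ep)$ on $[0,T_0]$ with initial value $(V^\ep_{\rm in},R^\ep_{\rm in})$. For $0\le t\le T_0$ it satisfies
\begin{align}
\|V^\ep(t)-V^0(t)\|_s&\le L\ep,\label{rateV}\\
\|R^\ep(t)-R^0(t)\|_s&\le e^{-t/\ep}\|R^\ep_{\rm in}-R^0(0)\|_s+L\ep.\label{rateR}
\end{align}
\end{thm}

The theorem of Jiang, Li and Xie is the following special case.

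\begin{cor}[{\cite[Theorem 1.2]{JLX}}]\label{cor}
Assume \eqref{H} with $s>n/2+2$, and let
\[
\|V^\ep_{\rm in}-V^0(0)\|_s+\sqrt\ep\,\|R^\ep_{\rm in}-R^0(0)\|_s\le L_0\ep .
\]
Then, for $0<\ep\le\ep_0$, the system \eqref{a1}--\eqref{a5} has a unique classical $H^s$ solution on $[0,T_0]$ with these data, and
\[
\|V^\ep(t)-V^0(t)\|_s+\sqrt\ep\,\|R^\ep(t)-R^0(t)\|_s\le(L_0+2L)\ep,\qquad 0\le t\le T_0 .
\]
\end{cor}

\begin{rem}
Theorem \ref{main} needs less regularity than \cite{JLX}, and it allows an initial radiation error of order $1$ rather than $\sqrt\ep$. By \eqref{rateR}, the radiation error is $O(\ep)$ once $t\ge\ep|\log\ep|$.
\end{rem}

\begin{rem}
In \cite{JLX} the function $I_0^0$ is written $(-\Delta)^{-1}\dv\bq^0$. It does solve $-\Delta I_0^0=\dv\bq^0$, and \eqref{R0} fixes the additive constant. This is the normalization under which the error equations of \cite{JLX} hold. On $\mathbb T^n$ it cannot be replaced by the mean-zero one. Indeed, take $V^\ep_{\rm in}=V^0\equiv(1,0,1)$, $\bq^0=0$ and $R^\ep_{\rm in}=0$. Then \eqref{rateR} shows that $I_0^\ep(t)$ tends to $1$, not to $0$, for every $t>0$.
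\end{rem}

Let us explain where the simplification comes from. The proof in \cite{JLX} estimates fluid and radiation together in an $\ep$-weighted energy. It expands the nonlinearities, bounds the resulting terms separately, and balances them against the viscous, thermal and radiative dissipation. We use two observations instead.

First, for a given temperature, \eqref{a4}--\eqref{a5} is a linear system whose propagator is $e^{-t/\ep}$ times an isometry of $H^s$. Thus the radiation is a time average of its source against a kernel of mass at most one, plus an initial layer of size $O(\ep)$ in $L^1(0,T_0;H^s)$. This removes the singular parameter in one step. Second, the lower-order terms in \eqref{a2}--\eqref{a3} form a single locally Lipschitz map from $H^s$ to $H^{s-1}$. Diffusion recovers the lost derivative, so these terms never have to be expanded. What remains is one energy estimate for a transport equation and a parabolic system.

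The tools are classical. The error variables are those of \cite{JLX}. Solving for a fast, damped variable and substituting it into the slow equation is the standard method for singularly perturbed ordinary differential equations, a subject going back to Tikhonov \cite{T}. The Sobolev energy estimate and the continuation argument follow the usual pattern of \cite{Ka,M}. No estimate from \cite{JLX} is used. Apart from standard calculus in Sobolev spaces, we quote only the local existence theorem for fixed $\ep$, which gives no uniform information as $\ep\to0$.

\medskip
We close the introduction with notation and three standard inequalities. The $L^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|f\|_k^2=\sum_{|\alpha|\le k}\|\p^\alpha f\|^2$. To allow for constants at infinity, we put $|f|_k=\inf_{b}(|b|+\|f-b\|_k)$, where $b$ ranges over constants. The positive constants $c$ and $C$ may depend on $s,T_0,\mu,\lambda,\kappa$ and the limit solution, but not on $\ep$ or on the data.

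Let $k>n/2$ be an integer. The Moser inequalities \cite[Chapter 2]{M} and the embedding $H^k\subset L^\infty$ give
\begin{align}
\|fg\|_k&\le C|f|_k\|g\|_k,\label{prod}\\
\|[\p^\alpha,f]g\|&\le C|f|_s\|g\|_{s-1}\qquad(|\alpha|\le s),\label{comm}
\end{align}
where $[\p^\alpha,f]g=\p^\alpha(fg)-f\p^\alpha g$. If $\Phi$ is smooth near a compact convex set $\mathcal K$, and $f,g$ take values in $\mathcal K$ with $|f|_k,|g|_k\le M$, then
\begin{equation}\label{comp}
|\Phi(f)|_k\le C_{\Phi,\mathcal K,M},\qquad \|\Phi(f)-\Phi(g)\|_k\le C_{\Phi,\mathcal K,M}\|f-g\|_k .
\end{equation}
The second bound in \eqref{comp} follows from the first, applied to $\Phi'$, by the mean value formula and \eqref{prod}. We use $k=s$ and $k=s-1$.

Section \ref{S2} derives the error system and recalls local existence. Section \ref{S3} contains the uniform estimates and the proofs of Theorem \ref{main} and Corollary \ref{cor}.

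\section{The error system and local existence}\label{S2}

Define
\begin{align*}
\cA R&=(\dv\bI_1,\ \nabla I_0),\\
\cL w&=\big(\mu\Delta\bu+(\mu+\lambda)\nabla\dv\bu,\ \kappa\Delta\theta\big),\\
F(V,\nabla V)&=\Big(-\bu\cdot\nabla\bu-\frac{\nabla(\rho\theta)}{\rho},\ -\bu\cdot\nabla\theta-\theta\dv\bu+\frac{\Psi(\bu):\nabla\bu-\theta^4}{\rho}\Big).
\end{align*}
All we need to know about $F$ is that it is a smooth function of $(V,\nabla V)$ for $\rho>0$. The system \eqref{a1}--\eqref{a5} reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_t\rho+\bu\cdot\nabla\rho+\rho\dv\bu=0,\\
&\p_tw-\rho^{-1}\cL w=F(V,\nabla V)+\rho^{-1}(\ep\bI_1,I_0),\\
&\ep\p_tR+\cA R+R=(\theta^4,0).
\end{aligned}\right.
\end{equation}
By \eqref{R0}, equation \eqref{b4} says that $\bq^0=-\nabla I_0^0$. Hence $(V^0,R^0)$ solves \eqref{sys} with $\ep=0$, and
\[
I_0^0-\check\theta^4=(1-\Delta)^{-1}\big((\theta^0)^4-\check\theta^4\big).
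\]
Since $H^{s-1}$ is an algebra, \eqref{H} shows that this function lies in $C^1([0,T_0];H^{s+1})$. Therefore
\begin{equation}\label{R0reg}
R^0-\check R\in C^1([0,T_0];H^s).
\end{equation}

Given a solution $(V^\ep,R^\ep)$ of \eqref{sys}, put $a=1/\rho^\ep$ and
\[
E=V^\ep-V^0=(N,W),\qquad W=(\bU,\Theta),\qquad J=R^\ep-R^0=(J_0,\bJ_1).
\]
Subtracting the equations for $(V^0,R^0)$, we get the error system
\begin{align}
\p_tN+\bu^\ep\cdot\nabla N&=G_1,\label{e1}\\
\p_tW-a\cL W&=G_2+G_3,\label{e2}\\
\ep\p_tJ+\cA J+J&=G_4,\label{e3}
\end{align}
where
\begin{align*}
G_1&=-\rho^\ep\dv\bU-N\dv\bu^0-\bU\cdot\nabla\rho^0,\\
G_2&=F(V^\ep,\nabla V^\ep)-F(V^0,\nabla V^0)+(a-1/\rho^0)\big(\cL w^0+(0,I_0^0)\big),\\
G_3&=a\,(\ep\bJ_1+\ep\bq^0,\ J_0),\\
G_4&=\big((\theta^\ep)^4-(\theta^0)^4,\ 0\big)-\ep\p_tR^0 .
\end{align*}

We next recall the local existence theorem of Vol'pert and Hudjaev \cite{VH}, in the form given by Kawashima \cite[Theorem 2.9]{Ka}. These references work on $\mathbb R^n$. Their proof, by linear energy estimates and iteration, is the same on $\mathbb T^n$, and \cite{JLX} also uses the result on both domains.

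\begin{prop}\label{local}
Consider a system
\begin{align*}
\p_ty+\sum_jA_j(y,w)\p_jy&=f_1(y,w,\nabla w),\\
\p_tw-\sum_{j,k}B_{jk}(y,w)\p_j\p_kw&=f_2(y,w,\nabla y,\nabla w),
\end{align*}
whose coefficients and right-hand sides are smooth for $(y,w)$ in an open convex set $\cO$. Assume that the matrices $A_j$ and $B_{jk}=B_{kj}$ are symmetric, that $\sum B_{jk}\xi_j\xi_k$ is positive definite for $\xi\ne0$, and that a constant $(\check y,\check w)\in\cO$ is a solution. Let $s>n/2+1$ be an integer, let $M>0$, and let $\mathcal K\subset\cO$ be compact and convex.

Then there is $T>0$ such that every datum with values in $\mathcal K$ and at $H^s$ distance at most $M$ from $(\check y,\check w)$ gives rise to a unique solution on $[0,T]$ with values in a compact subset of $\cO$ and with
\[
(y-\check y,w-\check w)\in C([0,T];H^s),\qquad \nabla w\in L^2(0,T;H^s).
\]
\end{prop}

For each fixed $\ep>0$ this applies to \eqref{sys}, with $y=(\rho,R)$, $\cO=\{\rho>0,\ \theta>0\}$ and the constant solution $(\check V,\check R)$. Indeed, $\sum A_j\p_j=\operatorname{diag}(\bu\cdot\nabla,\ \ep^{-1}\cA)$ has symmetric coefficients, and
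\[
\sum_{j,k} B_{jk}\xi_j\xi_k=\rho^{-1}\operatorname{diag}\big(\mu|\xi|^2\mathbb I_n+(\mu+\lambda)\xi\otimes\xi,\ \kappa|\xi|^2\big)
\]
is positive definite. The time $T$ obtained in this way depends on $\ep$.

\section{Uniform estimates and proof of Theorem \ref{main}}\label{S3}

By the Sobolev embedding, we can fix $\delta\in(0,1]$ such that $\|E(t)\|_s\le\delta$ implies $\rho^\ep(t)\ge\frac12\inf\rho^0$ and $\theta^\ep(t)\ge\frac12\inf\theta^0$. The theorem rests on the following estimate.

\begin{prop}\label{key}
Let $0<\ep\le1$ and $0<T\le T_0$. Let $(V^\ep,R^\ep)$ be a solution on $[0,T]$ with $\|E(t)\|_s\le\delta$ for all $t\in[0,T]$, and put
\[
d_\ep=\|E(0)\|_s+\ep\|J(0)\|_s+\ep .
\]
There is $K\ge1$, independent of $\ep$, $T$ and the data, such that
\begin{equation}\label{keyest}
\|E(t)\|_s\le Kd_\ep,\qquad \|J(t)\|_s\le e^{-t/\ep}\|J(0)\|_s+Kd_\ep\qquad(0\le t\le T).
\end{equation}
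\end{prop}

We first deduce the main results from it.

\begin{proof}[Proof of Theorem \ref{main}]
Take $L=K(L_0+1)$ and $\ep_0=\delta/(2L)$. By \eqref{data}, we have $Kd_\ep\le L\ep\le\delta/2$. In particular $\|E(0)\|_s\le\delta/2$, so Proposition \ref{local} gives a unique local solution.

Let $T'>0$ be the supremum of the times $T\le T_0$ such that the solution exists on $[0,T]$ and satisfies $\|E\|_s\le\delta$ there. By \eqref{keyest},
\[
\|E(t)\|_s\le\delta/2,\qquad \|J(t)\|_s\le L_0+L\qquad(0\le t<T').
\]
So, on $[0,T')$, the solution is bounded in $H^s$ and takes values in a compact convex subset of $\cO$. Proposition \ref{local}, applied at a time close to $T'$, continues it beyond $T'$. By continuity $\|E(T')\|_s\le\delta/2$, and this forces $T'=T_0$. Now \eqref{keyest} gives \eqref{rateV} and \eqref{rateR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\ep\le\sqrt\ep$, the hypothesis implies \eqref{data}. Adding \eqref{rateV} to $\sqrt\ep$ times \eqref{rateR} gives the estimate. The equations give $(\p_t\rho^\ep,\p_tR^\ep)\in C([0,T_0];H^{s-1})$ and $\p_tw^\ep\in C([0,T_0];H^{s-2})$, so the solution is classical because $s-2>n/2$. Any other solution that is continuous in $H^s$ satisfies \eqref{class} with $s-1$ in place of $s$. As $s-1>n/2+1$, it coincides with ours by Proposition \ref{local}.
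\end{proof}

It remains to prove Proposition \ref{key}. We need one inequality for the radiation and one for the fluid.

\begin{lem}\label{two}
Under the hypotheses of Proposition \ref{key}, let $m(t)=\ep+\max_{0\le\tau\le t}\|E(\tau)\|_s$. Then, for $0\le t\le T$,
\begin{align}
\|J(t)\|_s&\le e^{-t/\ep}\|J(0)\|_s+Cm(t),\label{fast}\\
\|E(t)\|_s&\le\|E(0)\|_s+C\int_0^t\big(\|E\|_s+\|J\|_s+\ep\big)\,\dif\tau.\label{slow}
\end{align}
\end{lem}

\begin{proof}
\emph{The source terms.} Since $\|E\|_s\le\delta$ and $s-1>n/2$, both $(V^\ep,\nabla V^\ep)$ and $(V^0,\nabla V^0)$ take values in a fixed compact convex set on which $\rho>0$, and $|V^\ep|_s\le C$. By \eqref{comp}, we have $a\ge c$ and $|a|_s\le C$. From \eqref{prod}, \eqref{comp}, \eqref{H} and \eqref{R0reg} we then read off
\begin{equation}\label{G}
\begin{aligned}
\|G_1\|_s&\le C(\|E\|_s+\|\nabla W\|_s),&\qquad \|G_2\|_{s-1}&\le C\|E\|_s,\\
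\|G_3\|_s&\le C(\|J\|_s+\ep),&\qquad \|G_4\|_s&\le C(\|E\|_s+\ep).
\end{aligned}
\end{equation}
Here \eqref{comp} is used with $k=s-1$ for $G_2$ and with $k=s$ for $G_4$. No bound on $J$ has been assumed.

\smallskip
\emph{The radiation.} The symbol $i\left(\begin{smallmatrix}0&\xi^\top\\ \xi&0\end{smallmatrix}\right)$ of $\cA$ is skew-Hermitian. By Plancherel's theorem, the propagator $S(t)=e^{-t(1+\cA)/\ep}$ therefore satisfies $\|S(t)f\|_s=e^{-t/\ep}\|f\|_s$. Duhamel's formula for \eqref{e3} is
\[
J(t)=S(t)J(0)+\frac1\ep\int_0^tS(t-\tau)G_4(\tau)\,\dif\tau .
\]
Since $\ep^{-1}\int_0^te^{-(t-\tau)/\ep}\,\dif\tau\le1$, the bound on $G_4$ gives \eqref{fast}.

\smallskip
\emph{The fluid.} Put $X=\|E\|_s$ and $D=\|\nabla W\|_s$. For $|\alpha|\le s$, the functions $N_\alpha=\p^\alpha N$ and $W_\alpha=\p^\alpha W=(\bU_\alpha,\Theta_\alpha)$ solve
\begin{align*}
\p_tN_\alpha+\bu^\ep\cdot\nabla N_\alpha&=\p^\alpha G_1-[\p^\alpha,\bu^\ep]\cdot\nabla N,\\
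\p_tW_\alpha-a\cL W_\alpha&=[\p^\alpha,a]\cL W+\p^\alpha G_2+\p^\alpha G_3 .
\end{align*}
We pair the first equation with $N_\alpha$ and the second with $W_\alpha$. The first pairing is justified by Friedrichs' mollifier lemma, because $\bu^\ep$ is Lipschitz in $x$ and the right-hand side is in $L^2(0,T;L^2)$. The second is justified because $W_\alpha\in L^2(0,T;H^1)$ and $\p_tW_\alpha\in L^2(0,T;H^{-1})$.

On the left-hand sides, integration by parts and $\|\nabla\bu^\ep\|_{L^\infty}+\|\nabla a\|_{L^\infty}\le C$ give
\begin{align*}
\langle\bu^\ep\cdot\nabla N_\alpha,N_\alpha\rangle&=-\frac12\int(\dv\bu^\ep)N_\alpha^2\,\dif x\ge-CX^2,\\
-\langle a\cL W_\alpha,W_\alpha\rangle&\ge\int a\big(\mu|\nabla\bU_\alpha|^2+(\mu+\lambda)|\dv\bU_\alpha|^2+\kappa|\nabla\Theta_\alpha|^2\big)\,\dif x-CXD\\
&\ge c\|\nabla W_\alpha\|^2-CXD .
\end{align*}
On the right-hand sides, \eqref{comm} and \eqref{G} give
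\begin{align*}
\|\p^\alpha G_1\|+\|[\p^\alpha,\bu^\ep]\cdot\nabla N\|+\|[\p^\alpha,a]\cL W\|&\le C(X+D),\\
|\langle\p^\alpha G_2,W_\alpha\rangle|\le\|G_2\|_{s-1}(X+D)&\le CX(X+D),\\
|\langle\p^\alpha G_3,W_\alpha\rangle|&\le CX(\|J\|_s+\ep).
\end{align*}
In the middle line, one derivative is moved onto $W_\alpha$ when $|\alpha|=s$. Summing over $\alpha$, we find that, for almost every $t$,
\[
\frac12\frac{\dif}{\dif t}X^2+cD^2\le CXD+CX\big(X+\|J\|_s+\ep\big).
\]
Young's inequality bounds $CXD$ by $cD^2$ plus a multiple of $X^2$. Hence, for every $\eta>0$,
\[
\frac{\dif}{\dif t}\sqrt{X^2+\eta}\le C\big(X+\|J\|_s+\ep\big).
\]
Integrating and letting $\eta\to0$ proves \eqref{slow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Insert \eqref{fast} into \eqref{slow} and use $\int_0^te^{-\tau/\ep}\,\dif\tau\le\ep$. The resulting bound for $\|E(t)\|_s$ is nondecreasing in $t$, so
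\[
m(t)\le Cd_\ep+C\int_0^tm(\tau)\,\dif\tau .
\]
Gronwall's lemma gives $m(t)\le Ce^{CT_0}d_\ep$. This is the first estimate in \eqref{keyest}, and the second then follows from \eqref{fast}.
\end{proof}

\end{document}
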